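# LARGE DEVIATIONS FOR RECURSIVE SCHEMES WITH ARBITRARY STATISTICS AND ROUGH FORCING

Claude

*Autonomous unpublished manuscript*

We show that an arbitrarily small rough forcing restores the large deviation principle, with the classical action as rate function, for every stochastic recursive scheme with bounded jumps. The transition kernel need only be measurable, and its supports may degenerate in any way. The proof rests on an abstract nonconvex lower bound which places no condition on the conjugate function.

**1. Introduction.** Let $\mu$ be a Markov kernel on $\mathbf R^d$ and let $\{F_k\}$ be i.i.d. random vector fields with $\mathcal L(F_k(y))=\mu(y,\cdot)$. The scheme
$$X_{n,k}=X_{n,k-1}+n^{-1}F_k(X_{n,k-1})$$
is the basic model of a process with small state-dependent steps. Put
$$G(y,\alpha)=\log\int e^{\langle z,\alpha\rangle}\mu(y,dz),\qquad G^*(y,v)=\sup_\alpha[\langle v,\alpha\rangle-G(y,\alpha)].$$
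One expects the paths to satisfy the large deviation principle with the action $\int_0^1G^*(f,f')\,dt$ as rate function. Dupuis and Ellis ([10], Theorem 6.3.3) prove this for continuous kernels, under a condition on the supports or a Lipschitz-type condition on $G^*$. De Acosta ([7], Theorem 3.1) derives it from his abstract nonconvex scheme [6], under Lipschitz conditions on $\nabla G$ and on $F_k$.

Some such hypothesis is needed. Take $d=1$ and $X_{n,0}=0$.

(a) Let $F_k(y)$ equal 1 with probability $y^2/(1+y^2)$ and 0 otherwise. The scheme never moves, although $f(t)=t/2$ has finite action.

(b) Let $F_k(y)=\pm1$, with mean $1/2$ at dyadic rationals and $-1/2$ elsewhere. Then $X_{n,n}\to1/2$ in probability along powers of 2, while $\mathbf P\{X_{n,n}>0\}$ decays exponentially along the primes. No large deviation principle holds.

These are instances of the two standing obstacles in the subject, degenerate supports and discontinuous statistics. Each has been overcome only under structural assumptions. For vanishing rates see [1]. For discontinuous statistics there is a general upper bound [11], which need not be sharp. A full principle is known for processes which are homogeneous on the faces of an orthant and satisfy a communication condition, with additional implicit terms in the rate function [9, 14].

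Our purpose is to show that both obstacles disappear under a typical perturbation. We add to the scheme the increments of a fixed continuous path $w$, the same for all $n$. Since $w$ is fixed, it adds no randomness and does not enlarge the supports. We take for $w$ a sample path of a fractional Brownian motion of Hurst index $H$ and of any positive amplitude. For kernels with bounded jumps we obtain the large deviation principle with the classical action in three situations:

1. for **every** kernel, for almost every $w$, when $H<1/3$ [Theorem 3.1(ii)];
2. for every $H$, in particular for Brownian forcing, when the set of possible jumps is finite and changes arbitrarily across finitely many hyperplanes, with probabilities bounded below and no communication condition [Theorem 3.1(iii)];
3. for all almost everywhere continuous kernels and all starting points at once, with a single path $w$, when $H<1/(d+3)$ (Theorem 3.2).

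Proposition 3.3 shows that boundedness of the jumps cannot be replaced by the exponential moment condition of [7]. By (a) and (b), the forcing cannot be dropped. We do not know whether $1/3$ is optimal.

Section 2 contains the abstract results. As in [7], the point is to find many "smooth points," at which a change of measure is available. In [7] they come from a fixed point theorem and a semicontinuity assumption on the conjugate function, which is unavailable here. We obtain them as limits of minimizers of penalized discrete actions, by means of an a priori bound on the multipliers. Section 3 contains the application. Its main step is a superexponential estimate for the time which the discrete scheme spends in sets of small Lebesgue measure.

We end with the connections to other work. Regularization of ordinary differential equations by a fixed rough path is due to Davie [5] and to Catellier and Gubinelli [4]. We use the averaged fields and Young estimates of [4], where $1/3$ appears as the threshold for a Lipschitz flow. Lemma 3.5 is an estimate of the kind proved in [4, 12], and its proof follows [12]. When $\mu(y,\cdot)$ is a point mass, our theorem reduces to uniqueness for such an equation and convergence of its Euler scheme, which are known [3, 4]. For $H>1/2$ this uniqueness can fail, at least for time-dependent drifts [13]. Deducing regularity of minimizers from the adjoint equation is a classical device; for a pathwise maximum principle with rough signals see [8]. For Brownian motion, Lemma 3.9 is close to a theorem of Bass and Burdzy [2].

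**2. The general large deviation results.** Fix $x\in\mathbf R^d$ and $R>0$, and put $T=[0,1]$. Let $K\subset C(T,\mathbf R^d)$ be the compact set of $R$-Lipschitz paths starting at $x$. Let $V_M$ be the set of right-continuous $f:T\to\mathbf R^d$ with $|f(0)|+\operatorname{Var}f\le M$. The letter $C$ denotes constants which may change from line to line.

Let $\Gamma:T\times\mathbf R^d\times\mathbf R^d\to\mathbf R$ be Borel. We assume throughout that $\Gamma(t,y,\cdot)$ is convex and differentiable, that $\Gamma(t,y,0)=0$, and that $b=\nabla\Gamma$ satisfies $|b|\le R$. The symbols $\nabla$ and $*$ refer to the last variable, and $\partial$ denotes differentiation in $y$. For $f\in K$ and a step function $\xi:T\to\mathbf R^d$, put
$$I(f)=\int_T\Gamma^*(t,f,f')\,dt,\qquad \Psi_\xi(f)=\int_T[\langle\xi,f'\rangle-\Gamma(t,f,\xi)]\,dt,$$
and let $I=\infty$ off $K$. In the notation of [7], $\Psi_\xi(f)=\langle f,\lambda\rangle-\Phi(f,\lambda)$ with $\xi(t)=\lambda([t,1])$, and $I(f)=\Phi^*(f,f)$.

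THEOREM 2.1. *Let $\{Y_n\}$ be $K$-valued random vectors, and assume:*

1. *If $f_k,f\in V_M$ for some $M$ and $f_k\to f$ uniformly, then for every $r>0$,*
$$\int_T\sup_{|\alpha|\le r}|\Gamma(t,f_k,\alpha)-\Gamma(t,f,\alpha)|\,dt\to0.$$
2. *For every step function $\xi$, $\ n^{-1}\log\mathbf E\exp[n\Psi_\xi(Y_n)]\to0$.*

*Then $I$ has compact level sets, and for closed $A$,*
$$\limsup_n n^{-1}\log\mathbf P\{Y_n\in A\}\le-\inf_AI.$$

PROOF. By condition 1, each $\Psi_\xi$ is continuous on $K$. Also $I=\sup_\xi\Psi_\xi$ on $K$. Indeed, $\Gamma^*$ is an increasing limit of maxima over finitely many $\alpha$, and a bounded measurable $\xi$ is a bounded a.e. limit of step functions. Hence $I$ is lower semicontinuous. If $l<\inf_AI$, cover $A\cap K$ by finitely many sets $\{\Psi_\xi>l\}$ and apply Chebyshev's inequality and condition 2. □

For the lower bound, fix $\gamma\in(1/2,1)$. For a bounded Borel function $u(t,y,q)$, $|q|\le2$, with scalar or vector values, write $u_{s,t}(y,q)=\int_s^tu(r,y,q)\,dr$. Let $[u]_\gamma\in[0,\infty]$ be the least $\Lambda$ such that every $u_{s,t}(\cdot,q)$ is $C^1$ on $\mathbf R^d$ and
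$$|\partial u_{s,t}(y,q)|\le\Lambda(t-s)^\gamma,$$
$$|\partial u_{s,t}(y,q)-\partial u_{s,t}(y',q')|\le\Lambda(t-s)^\gamma\big(|y-y'|^{1/2}+|q-q'|^{1/(2\gamma)}\big).$$
For $Q>0$ put $\Gamma^Q(t,y,q)=Q^{-1}\Gamma(t,y,Qq)$ and $b^Q(t,y,q)=b(t,y,Qq)$.

THEOREM 2.2. *In addition to conditions 1 and 2, assume:*

3. $\liminf_{Q\to\infty}[\Gamma^Q]_\gamma<\infty$.
4. *$[b^Q]_\gamma<\infty$ for arbitrarily large $Q$.*

*Then for open $O$,*
$$\liminf_n n^{-1}\log\mathbf P\{Y_n\in O\}\ge-\inf_OI.$$

Gradients of convergent differentiable convex functions converge locally uniformly ([15], Theorem 25.7). So condition 1 has the following consequence, obtained by passing to a.e. convergent subsequences. If $f_k\to f$ as in condition 1 and bounded Borel functions $p_k$ converge uniformly to $p$, then
$$\Gamma(\cdot,f_k,p_k)\to\Gamma(\cdot,f,p),\qquad b(\cdot,f_k,p_k)\to b(\cdot,f,p)\qquad\text{in }L^1(T).\tag{2.1}$$

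We need three lemmas. The first is Young's inequality [18].

LEMMA 2.3. *Let $\rho>1$ and $s_0<\dots<s_k$. Suppose that $|\Xi(s,t)-\Xi(s,u)-\Xi(u,t)|\le a(t-s)^\rho$ for $s<u<t$ among these points. Then*
$$\Big|\sum_i\Xi(s_{i-1},s_i)-\Xi(s_0,s_k)\Big|\le C_\rho\,a(s_k-s_0)^\rho.$$

PROOF. If $k\ge2$, the two neighbors of some interior point are at distance at most $2(s_k-s_0)/(k-1)$. Delete that point and iterate. □

The next lemma is our nonconvex substitute for the Brøndsted–Rockafellar theorem.

LEMMA 2.4. *Assume conditions 1 and 3. Let $I(f)<\infty$, $\kappa>0$ and $\psi_t(y)=\kappa(\sqrt{1+|y-f(t)|^2}-1)$. There exist $g\in K$ and a $\gamma$-Hölder function $p$ such that*
$$g'=b(t,g,p)\quad\text{a.e.},\tag{2.2}$$
$$I(g)+\int_T\psi_t(g(t))\,dt\le I(f).\tag{2.3}$$

PROOF. (a) *Constants.* Let $\Lambda$ be such that $[\Gamma^Q]_\gamma\le\Lambda$ for an unbounded set of $Q$. Put $a=\Lambda[(R+1)^{1/2}+(\Lambda+2)^{1/(2\gamma)}]$, and choose $\delta\in(0,1)$ with
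$$C_{\gamma+1/2}\,a\,\delta^{1/2}\le1,\qquad(\Lambda+2)\delta^\gamma\le1.$$
Fix an integer $L\ge2/\delta$. In the above set choose $Q_1,\dots,Q_L$ with $Q_1\ge\kappa$ and $Q_{l+1}\ge2Q_l$, and put $S=3Q_L$.

(b) *A discrete problem.* Let $m\ge\max(S,1/\delta)$, $\tau=1/m$ and $t_j=j\tau$. For $0\le j<m$ put $A_j=\Gamma_{t_j,t_{j+1}}$ and
$$c_j(y,v)=\max_{|\alpha|\le S}\big[\langle\alpha,v\rangle-A_j(y,\alpha)-\tfrac12\tau^2|\alpha|^2\big]\ge0.$$
The maximizer $\alpha^*$ is unique, and $\partial A_j$ is jointly continuous by condition 3. Hence $c_j$ is $C^1$, with derivative $\alpha^*$ in $v$ and $-\partial A_j(y,\alpha^*)$ in $y$. With $y_0=x$, let $(y_1,\dots,y_m)$ minimize the coercive function
$$J=\sum_{j=0}^{m-1}c_j(y_j,y_{j+1}-y_j)+\tau\sum_{j=1}^m\psi_{t_j}(y_j).$$
Let $p_j$ be the maximizer in $c_j(y_j,y_{j+1}-y_j)$. The first-order conditions give $|p_{m-1}|\le\kappa\tau$ and
$$p_{j-1}-p_j=\partial A_j(y_j,p_j)-\tau\,\partial\psi_{t_j}(y_j),\qquad1\le j<m.\tag{2.4}$$
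Whenever $|p_j|<S$ we also have
$$y_{j+1}-y_j=\int_{t_j}^{t_{j+1}}b(r,y_j,p_j)\,dr+\tau^2p_j,\qquad\text{so that}\quad|y_{j+1}-y_j|\le(R+1)\tau.\tag{2.5}$$

(c) *The bound on the multipliers.* Let $Q$ be one of the $Q_l$, put $q_j=p_j/Q$, and suppose that $|q_k|\le1$. We claim that for $0\le i\le j\le k$ with $t_k-t_i\le\delta$,
$$|q_i-q_j|\le(\Lambda+2)(t_j-t_i)^\gamma,\qquad|q_i|\le2.\tag{2.6}$$
We use downward induction on $i$. Suppose that (2.6) holds for indices in $(i,k]$. Then (2.5) holds for these indices, since $2Q<S$. For $i\le e<e'\le k$ put
$$\Xi(t_e,t_{e'})=\partial\Gamma^Q_{t_{e+1},t_{e'+1}}(y_{e'},q_{e'}).$$
For $i\le e<e'<e''\le k$, the difference $\Xi(t_e,t_{e''})-\Xi(t_e,t_{e'})-\Xi(t_{e'},t_{e''})$ equals
$$\partial\Gamma^Q_{t_{e+1},t_{e'+1}}(y_{e''},q_{e''})-\partial\Gamma^Q_{t_{e+1},t_{e'+1}}(y_{e'},q_{e'}).$$
This involves only values of $(y,q)$ at indices greater than $i$, so its norm is at most $a(t_{e''}-t_e)^{\gamma+1/2}$. Sum (2.4), and use Lemma 2.3 and $|\partial\psi_t|\le\kappa\le Q$. We get
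$$|q_i-q_j|\le\Lambda(t_j-t_i)^\gamma+C_{\gamma+1/2}\,a(t_j-t_i)^{\gamma+1/2}+(t_j-t_i).$$
By the choice of $\delta$, this gives (2.6).

Apply the claim with $Q_1$, starting from $k=m-1$. After $\lfloor\delta m\rfloor\ge\delta m/2$ steps backward we have $|p_j|\le2Q_1\le Q_2$, and we continue with $Q_2$, and so on. At most $L$ stages reach $j=0$. Thus $|p_j|<S$ for all $j$, and $|p_i-p_j|\le C|t_i-t_j|^\gamma$ with $C$ independent of $m$.

(d) *Passage to the limit.* Let $g_m,p^m,f_m$ be the step functions equal to $y_j,p_j,f(t_j)$ on $[t_j,t_{j+1})$, extended to $t=1$ by continuity. Along a subsequence, $g_m\to g$ and $p^m\to p$ uniformly, with $p$ Hölder of order $\gamma$. By (2.5) and (2.1), $g\in K$ and (2.2) holds. Again by (2.5),
$$\sum_jc_j(y_j,y_{j+1}-y_j)\ge\int_T[\langle p^m,b(t,g_m,p^m)\rangle-\Gamma(t,g_m,p^m)]\,dt\to I(g).$$
On the other hand, evaluating $J$ at the points $f(t_j)$ gives
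$$\min J\le I(f)+\int_T\sup_{|\alpha|\le S}|\Gamma(t,f,\alpha)-\Gamma(t,f_m,\alpha)|\,dt\to I(f).$$
This proves (2.3). □

LEMMA 2.5. *Assume conditions 1 and 4. If $p$ is $\gamma$-Hölder, then (2.2) has at most one solution in $K$.*

PROOF. Let $g,\tilde g$ be solutions, put $z=g-\tilde g$, and suppose that $z(t_0)=0$. Let $\|z\|_\gamma$ be the $\gamma$-Hölder seminorm of $z$ on $[t_0,t_0+\delta]\cap T$, so that $|z|\le\delta^\gamma\|z\|_\gamma$ there. Choose $Q\ge\sup|p|$ with $[b^Q]_\gamma<\infty$, and put
$$M(u;s,t)=\int_0^1\partial b^Q_{s,t}\big(\tilde g(u)+\theta z(u),p(u)/Q\big)\,d\theta,\qquad\Xi(s,t)=M(s;s,t)z(s).$$
Then $\Xi(s,t)=\int_s^t[b(r,g(s),p(s))-b(r,\tilde g(s),p(s))]\,dr$. By (2.1), sums of $\Xi$ over fine partitions of $[s,t]$ converge to $z(t)-z(s)$. For $s<u<t$ in our interval,
$$\Xi(s,t)-\Xi(s,u)-\Xi(u,t)=[M(s;u,t)-M(u;u,t)]z(s)+M(u;u,t)[z(s)-z(u)],$$
whose norm is at most $C\delta^{\gamma-1/2}\|z\|_\gamma(t-s)^{\gamma+1/2}$. Lemma 2.3 gives $\|z\|_\gamma\le C\delta^\gamma\|z\|_\gamma$, with $C$ independent of $t_0$ and $\delta$. So $z$ vanishes on successive intervals of a fixed length. □

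PROOF OF THEOREM 2.2. Let $f\in O$, $I(f)<\infty$ and $\varepsilon>0$. Since paths in $K$ are uniformly Lipschitz, Lemma 2.4 with $\kappa$ large gives a pair $(g,p)$ with $g\in O$ and $I(g)\le I(f)$.

For a step function $\xi$, let $Z(\xi)$ be the set of solutions in $K$ of $u'=b(t,u,\xi)$. By the equality case of the Fenchel inequality, $\Psi_\xi<I$ on $K\setminus Z(\xi)$. Suppose that $\xi_k\to p$ uniformly and $u_k\in Z(\xi_k)$. By compactness, (2.1) and Lemma 2.5, $u_k\to g$ and $\Psi_{\xi_k}(u_k)\to I(g)$. Hence, for a suitable $\xi$,
$$Z(\xi)\subset O':=\{u\in K\cap O:\Psi_\xi(u)<I(f)+\varepsilon\}.$$
On the compact set $K\setminus O'$ the function $\Psi_\xi-I$ is upper semicontinuous and negative. Theorem 2.1 and the upper half of Varadhan's lemma give
$$\limsup_nn^{-1}\log\mathbf E[e^{n\Psi_\xi(Y_n)};Y_n\notin O']<0.$$
By condition 2, $n^{-1}\log\mathbf E[e^{n\Psi_\xi(Y_n)};Y_n\in O']\to0$. Therefore $\liminf n^{-1}\log\mathbf P\{Y_n\in O'\}\ge-I(f)-\varepsilon$. □

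**3. Application to forced recursive schemes.** Let $\mu$ be a Markov kernel on $\mathbf R^d$, and let $F_k$, $G$, $G^*$ be as in the Introduction, the $F_k$ being jointly measurable. Except in Proposition 3.3 we assume:

(3.1) $\mu(y,\bar B(0,R))=1$ for all $y$.

For $w\in C(T,\mathbf R^d)$ with $w(0)=0$, define $X_{n,0}=x$ and
$$X_{n,k}=X_{n,k-1}+n^{-1}F_k(X_{n,k-1})+w(k/n)-w((k-1)/n).$$
Let $Y_n$ be the polygonal path with $Y_n(k/n)=X_{n,k}-w(k/n)$. Then $Y_n\in K$. Put
$$I_w(f)=\int_TG^*(f(t)+w(t),f'(t))\,dt$$
if $f$ is absolutely continuous and $f(0)=x$, and $I_w(f)=\infty$ otherwise. A large deviation principle for $Y_n$ with rate function $I_w$ is equivalent to one for the polygon through the points $X_{n,k}$, with rate function $I_w(\cdot-w)$.

Let $W$ be a positive multiple of a standard $d$-dimensional fractional Brownian motion of index $H\in(0,1)$, independent of $\{F_k\}$. "Almost every $w$" refers to the law of $W$. The symbol $\mathbf P$ refers to the $F_k$, with $w$ held fixed, and $\mathbb P,\mathbb E$ refer to the joint law. One further condition will be considered.

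(3.2) There are $c>0$ and a finite union $\Sigma$ of hyperplanes with the following property. For each component $C_i$ of $\mathbf R^d\setminus\Sigma$ there is a finite set $\mathcal Z_i$ such that, for $y\in C_i$, $\mu(y,\cdot)$ is carried by $\mathcal Z_i$ and gives mass at least $c$ to each of its points.

THEOREM 3.1. *Assume (3.1) and fix $x$. For almost every $w$:*

(i) *$I_w$ has compact level sets, and $\limsup_nn^{-1}\log\mathbf P\{Y_n\in A\}\le-\inf_AI_w$ for closed $A\subset C(T,\mathbf R^d)$.*

(ii) *If $H<1/3$, then $\{\mathcal L(Y_n)\}$ satisfies the large deviation principle on $C(T,\mathbf R^d)$ with rate function $I_w$.*

(iii) *If (3.2) holds, the same is true for every $H\in(0,1)$.*

The exceptional set here depends on $\mu$ and $x$. In the next result it does not.

THEOREM 3.2. *Let $H<1/(d+3)$. Almost every $w$ has the following property. For every $x$, and every kernel with bounded jumps such that $y\mapsto\mu(y,\cdot)$ is weakly continuous at Lebesgue almost every point, $\{\mathcal L(Y_n)\}$ satisfies the large deviation principle with rate function $I_w$.*

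PROPOSITION 3.3. *Let $H\in(0,1)$, let $m>1/H$ be an integer, and let $d=2m$, $x=0$. There is a kernel with $\sup_yG(y,\alpha)<\infty$ for all $\alpha$ such that, for almost every $w$, the lower bound with rate function $I_w$ fails.*

REMARK 3.4. 1. Theorem 3.1(ii) covers the Euler-type scheme $F_k(y)=a(y)+\sigma(y)Z_k$ with bounded $Z_k$ and bounded Borel $a,\sigma$, whatever the rank of $\sigma$. In [7], Theorem 3.11, the coefficients are Lipschitz. It also covers all lattice walks of finite range with measurable, possibly vanishing, transition probabilities.

2. By Lemma 3.6(i), changing $\mu$ on a given Lebesgue null set leaves $I_w$ unchanged for almost every $w$. In particular, interfaces contribute no terms to the rate function.

We write $|N|$ for Lebesgue measure. By the Mandelbrot–Van Ness representation there are a Brownian motion $B$, with filtration $\{\mathcal F_s\}$, and $c_0>0$ such that
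$$W_r=\mathbb E[W_r\mid\mathcal F_s]+c_0\int_s^r(r-v)^{H-1/2}\,dB_v,\qquad0\le s\le r.$$
The last term is Gaussian, with covariance a multiple of $(r-s)^{2H}\mathrm{Id}$. Let $\pi_{r-s}$ denote convolution with its law.

LEMMA 3.5. *Let $k\in\{0,1\}$, $\beta\in[0,1]$, $(k+\beta)H<1/2$ and $e\ge2$. For $u\in C_b^\infty(\mathbf R^d)$ put $u_{s,t}(y)=\int_s^tu(y+W_r)\,dr$. Then*
$$\|\partial^ku_{s,t}(y)\|_{L^e}\le C\|u\|_\infty(t-s)^{1-kH},$$
$$\|\partial^ku_{s,t}(y)-\partial^ku_{s,t}(y')\|_{L^e}\le C\|u\|_\infty|y-y'|^\beta(t-s)^{1-(k+\beta)H}.$$

PROOF. Let $\varphi\in C_b^\infty$ and write $W_r^v=\mathbb E[W_r\mid\mathcal F_v]$. Apply Itô's formula to the martingale $v\mapsto\pi_{r-v}\varphi(W_r^v)$ and integrate in $r$:
$$\int_s^t\varphi(W_r)\,dr=\int_s^t\pi_{r-s}\varphi(W_r^s)\,dr+c_0\int_s^t\Big\langle\int_v^t(r-v)^{H-1/2}\,\partial\pi_{r-v}\varphi(W_r^v)\,dr,\,dB_v\Big\rangle.$$
Suppose that $\|\pi_r\varphi\|_\infty+r^H\|\partial\pi_r\varphi\|_\infty\le ar^{-\nu H}$ with $\nu H<1/2$. The inner integral is then at most $Ca(t-s)^{1/2-\nu H}$. By the Burkholder–Davis–Gundy inequality, the $L^e$ norm of the left side is at most $Ca(t-s)^{1-\nu H}$.

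By the usual Gaussian kernel bounds, this applies to $\varphi=\partial^ku(y+\cdot)$ with $\nu=k$ and $a=C\|u\|_\infty$. It also applies to $\varphi=\partial^ku(y+\cdot)-\partial^ku(y'+\cdot)$ with $\nu=k+\beta$ and $a=C\|u\|_\infty|y-y'|^\beta$. □

LEMMA 3.6. *There are numbers $\eta_j>0$ with the following property. If $N_j$ are open sets with $|N_j|\le\eta_j$, then for almost every $w$:*

(i) *for every $M$, $\ \sup_{f\in V_M}\int_T1_{N_j}(f+w)\,dt\to0$ as $j\to\infty$;*

(ii) *for every $\delta>0$,*
$$\lim_j\limsup_nn^{-1}\log\mathbf P\{\#\{1\le k\le n:X_{n,k}\in N_j\}\ge\delta n\}=-\infty.$$

PROOF. (a) Let $N$ be open and let $u\in C_c^\infty$ satisfy $0\le u\le1_N$. Choose $\beta'<1/2$ and $\gamma'<1-H/2$ with $\theta=\beta'+\gamma'-1>0$. By Lemma 3.5 with $k=0$, $\beta=1/2$, and Kolmogorov's criterion,
$$|u_{s,t}(y)-u_{s,t}(y')|\le\Lambda(t-s)^{\gamma'}|y-y'|^{\beta'},\qquad|y|,|y'|\le M,$$
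where $\mathbb E\Lambda$ is bounded independently of $u$ and $N$. For $f\in V_M$ let $\Theta_k=\sum u_{s,t}(f(s))$, summed over the dyadic intervals $[s,t]$ of length $2^{-k}$. Hölder's inequality gives $|\Theta_{k+1}-\Theta_k|\le\Lambda M^{\beta'}2^{-k\theta}$. Since $\Theta_k\to\int u(f+W)\,dt$, we have for every $k$
$$\sup_{f\in V_M}\int_Tu(f+W)\,dt\le2^k\sup_{|y|\le M}u_{0,1}(y)+C\Lambda2^{-k\theta}.\tag{3.3}$$
The last supremum is at most $\Lambda\rho^{\beta'}$ plus the sum of $u_{0,1}$ over a $\rho$-net of the ball. Moreover
$$\mathbb Eu_{0,1}(y)\le\int_0^1\min(1,C|N|r^{-Hd})\,dr.$$
Take $k$ large, then $\rho$ small, then $|N|$ small, and let $u$ increase to $1_N$. We obtain
$$\mathbb E\sup_{f\in V_M}\int_T1_N(f+W)\,dt\le\omega_M(|N|),$$
where $\omega_M$ is nondecreasing and $\omega_M(0+)=0$.

Let $N_j^*$ be the set of $y$ such that $|N_j\cap B(y,r)|>\eta_j^{1/2}|B(y,r)|$ for some $r>0$. It is open and contains $N_j$ if $\eta_j<1$. By the Hardy–Littlewood inequality, $|N_j^*|\le C_d\eta_j^{1/2}$. Choose $\eta_j\downarrow0$, $\eta_j<1$, with $\omega_j(C_d\eta_j^{1/2})\le2^{-j}$. Then (i) holds almost surely, even with $N_j^*$ in place of $N_j$.

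(b) Let $J_k=[(k-1)/n,k/n]$ and $Z_n=n^{H-1}\sum_{k\le n}\operatorname{osc}(W,J_k)$. We claim that $\sup_nZ_n<\infty$ almost surely. By scaling, $\mathbb EZ_n$ does not depend on $n$. Also $Z_n$ is the supremum of the centered Gaussian variables $n^{H-1}\sum_k\langle e_k,W_{t_k}-W_{s_k}\rangle$, where $s_k,t_k\in J_k$ and $|e_k|=1$. Their variances are at most
$$Cn^{-2}\sum_{k,l\le n}(1+|k-l|)^{2H-2},$$
which decays as a power of $n$. The claim follows from Borell's inequality and the Borel–Cantelli lemma.

(c) Run the scheme with $w=W$, and let $\mathcal G_k$ be generated by $\mathcal F_{k/n}$ and all the $F_l$. Then $X_{n,k}=m_k+\zeta_k$, where $m_k$ is $\mathcal G_{k-1}$-measurable and $\zeta_k$ is a centered Gaussian vector of scale $n^{-H}$, independent of $\mathcal G_{k-1}$. Thus
$$q_k:=\mathbb P\{X_{n,k}\in N_j\mid\mathcal G_{k-1}\}=\pi_{1/n}1_{N_j}(m_k).$$
Put $\lambda_j=\eta_j^{-1/(4d)}$, and take $j$ so large that $\lambda_j\ge R$. Suppose that $|m_k-y|\le3\lambda_jn^{-H}$ for some $y\notin N_j^*$. The Gaussian density centered at $m_k$ is then dominated by a radially nonincreasing function centered at $y$, of integral at most $C\lambda_j^d$. Hence
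$$q_k\le C_1\lambda_j^d\eta_j^{1/2}=C_1\eta_j^{1/4}.$$
It follows that $X_{n,k}\in N_j$ implies one of the following:

- (α) $Y_n(t)+W_t\in N_j^*$ for all $t\in J_k$;
- (β) $\operatorname{osc}(W,J_k)>\lambda_jn^{-H}$;
- (γ) the event $E_k=\{|\zeta_k|>\lambda_jn^{-H}\}\cup\{X_{n,k}\in N_j,\ q_k\le C_1\eta_j^{1/4}\}$ occurs.

The number of indices of type (α) or (β) is at most
$$n\Big(\sup_{f\in K}\int_T1_{N_j^*}(f+W)\,dt+Z_n/\lambda_j\Big).$$
By (a) and (b), almost surely this is less than $\delta n/2$ for all large $j$ and all $n$.

Next, $E_k\in\mathcal G_k$ and $\mathbb P(E_k\mid\mathcal G_{k-1})\le\varepsilon_j$, where $\varepsilon_j\to0$ does not depend on $n$ or $k$. So, for large $j$, the probability that at least $\delta n/2$ of the $E_k$ occur is at most $2^n\varepsilon_j^{\delta n/2}$. By Markov's inequality and the Borel–Cantelli lemma, its conditional probability given $B$ is almost surely at most $4^n\varepsilon_j^{\delta n/2}$ for large $n$. Taking $\delta$ rational, we obtain (ii). □

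Let $h$ be a bounded Borel map from $\mathbf R^d$ into a separable Banach space. We say that $w$ *averages* $h$ if the following two properties hold.

(3.4) If $f_k,f\in V_M$ and $f_k\to f$ uniformly, then $\int_T\|h(f_k+w)-h(f+w)\|\,dt\to0$.

(3.5) For every $\delta>0$, $\ n^{-1}\log\mathbf P\{\Delta_n(h)>\delta\}\to-\infty$, where
$$\Delta_n(h)=\int_T\|h(X_{n,\lfloor nt\rfloor})-h(Y_n(t)+w(t))\|\,dt.$$

LEMMA 3.7. *For each such $h$, almost every $w$ averages $h$.*

PROOF. By Lusin's theorem there are open sets $N_j$, with $|N_j|\le\eta_j$, such that the restriction of $h$ to $N_j^c$ is continuous. It is then uniformly continuous on bounded subsets of $N_j^c$. For fixed $j$, the integral in (3.4) is therefore at most
$$o(1)+4\sup\|h\|\,\sup_{f\in V_M}\int_T1_{N_j}(f+w)\,dt.$$
Since $X_{n,\lfloor nt\rfloor}-Y_n(t)-w(t)\to0$ uniformly, we likewise have
$$\Delta_n(h)\le o(1)+2\sup\|h\|\Big(n^{-1}\#\{1\le k\le n:X_{n,k}\in N_j\}+\sup_{f\in K}\int_T1_{N_j}(f+w)\,dt\Big),$$
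with a nonrandom $o(1)$. Apply Lemma 3.6. □

From now on, $\chi\in C_c^\infty(\mathbf R^d)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $\bar B(x,R)$.

LEMMA 3.8. *Let $H<1/3$. There are $\gamma\in(1/2,1)$ and $C$ with the following property. Let $u(y,q)$, $|q|\le2$, be Borel, bounded by $a$ and $a$-Lipschitz in $q$. Put $U(t,y,q)=\chi(y)u(y+W_t,q)$. Then $[U]_\gamma\le\Lambda$ almost surely, for a random variable $\Lambda$ with $\mathbb E\Lambda\le Ca$.*

PROOF. Since $H<1/3$, we can choose $\beta\in(1/2,1)$ and $\gamma$ with $1/2<\gamma<1-(1+\beta)H$. Suppose first that $u(\cdot,q)\in C_b^\infty$ for each $q$. Apply Lemma 3.5 with $k=1$ to $u(\cdot,q)$ and to $u(\cdot,q)-u(\cdot,q')$. For every $e$ this gives
$$\|\partial U_{s,t}(y,q)\|_{L^e}\le Ca(t-s)^{1-H},$$
$$\|\partial U_{s,t}(y,q)-\partial U_{s,t}(y',q')\|_{L^e}\le Ca(t-s)^{1-(1+\beta)H}(|y-y'|^\beta+|q-q'|).$$
We have $\beta>1/2$ and $1/(2\gamma)<1$. Kolmogorov's criterion, applied first in $(y,q)$ and then in time, yields $\mathbb E[U]_\gamma\le Ca$.

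In general, let $U^k$ correspond to $\pi_{1/k}u$, the convolution acting on $y$, and put $\Lambda=\liminf_k[U^k]_\gamma$. By Fatou's lemma, $\mathbb E\Lambda\le Ca$. For each $q$, $\pi_{1/k}u\to u$ Lebesgue a.e., and $W_r$ has a density for $r>0$. Hence almost surely $U^k_{s,t}(y,q)\to U_{s,t}(y,q)$ for all $s,t$ and all $(y,q)$ in a countable dense set. By (3.4) for $h(y)=u(y,\cdot)$ and constant paths, $U_{s,t}$ is almost surely continuous. The Arzelà–Ascoli theorem now gives $[U]_\gamma\le\Lambda$. □

LEMMA 3.9. *Let $W$ be real valued and $H\in(0,1)$. Almost surely there are $C,\theta>0$ such that, for every interval $J\subset T$, every $R$-Lipschitz $\phi:T\to\mathbf R$ and every $\varepsilon>0$,*
$$|\{t\in J:|W_t+\phi(t)|\le\varepsilon\}|\le C\varepsilon|J|^\theta.$$

PROOF. The local time $L(a,J)$ of $W$ is jointly continuous. For small $\beta>0$ and every $e$, it satisfies (see [16, 17])
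$$\|L(a,J)\|_{L^e}\le C|J|^{1-H},\qquad\|L(a,J)-L(a',J)\|_{L^e}\le C|a-a'|^\beta|J|^{1-H(1+\beta)}.$$
By Kolmogorov's criterion, for small $\beta$ and any $\eta>0$, almost surely for all $J,a,a'$,
$$L(a,J)\le C|J|^{1-H-\eta},\qquad|L(a,J)-L(a',J)|\le C|a-a'|^\beta|J|^{1-H(1+\beta)-\eta},$$
and $\operatorname{osc}(W,J)\le C|J|^{H-\eta}$. Take $2\eta<\beta(1-H)$.

Divide $J$ into intervals of length $\tau=2^{-k}|J|$, and let $\phi_k$ be $\phi$ frozen at their left endpoints. The occupation measure of $W+\phi_k$ on $J$ has a density $\lambda_k$, which is a sum of shifted local times. Put $D_k=\sup\lambda_k$.

An interval contributes to $\lambda_{k+1}(a)-\lambda_k(a)$ only if $W+\phi_k$ comes within $R\tau$ of $a$ on it. In that case $|W+\phi_k-a|\le C\tau^{H-\eta}$ on the whole interval. There are therefore at most $CD_k\tau^{H-\eta-1}$ such intervals, and each contributes at most $C\tau^\beta\tau^{1-H(1+\beta)-\eta}$. Hence
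$$D_{k+1}\le D_k\big(1+C\tau^{\beta(1-H)-2\eta}\big).$$
It follows that $\sup_kD_k\le CD_0\le C|J|^{1-H-\eta}$. The occupation measures converge weakly to that of $W+\phi$, whose density inherits this bound. □

PROOF OF THEOREM 3.1. (I) *Upper bound.* Put
$$\Gamma(t,y,\alpha)=\chi(y)G(y+w(t),\alpha).$$
By (3.1), the standing assumptions of Section 2 hold and $I=I_w$. For $r\in\mathbf N$ let $h_r(y)$ be the restriction of $G(y,\cdot)$ to $\bar B(0,r)$, regarded as an element of $C(\bar B(0,r))$. By Lemma 3.7, almost every $w$ averages all the $h_r$. Condition 1 then follows from (3.4).

Let $\xi$ be a step function bounded by $r$, and put $\xi_k=n\int_{J_k}\xi\,dt$. By successive conditioning,
$$M_n=\exp\sum_{k=1}^n[\langle\xi_k,F_k(X_{n,k-1})\rangle-G(X_{n,k-1},\xi_k)]$$
has expectation 1. Both $n^{-1}\log M_n$ and $\Psi_\xi(Y_n)$ are bounded uniformly in $n$, and they differ by at most $\Delta_n(h_r)+C/n$. So (3.5) gives condition 2, and (i) follows from Theorem 2.1.

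(II) *Lower bound for $H<1/3$.* The function $Q^{-1}G(y,Qq)$ is bounded by $2R$ and is $R$-Lipschitz in $q$, for every $Q$. By Lemma 3.8 and Fatou's lemma, $\liminf_l[\Gamma^{2^l}]_\gamma<\infty$ almost surely. This is condition 3.

The function $\nabla G(y,Qq)$ is bounded by $R$. It is $QR^2$-Lipschitz in $q$, because $\nabla^2G$ is the covariance matrix of a law on $\bar B(0,R)$. Lemma 3.8, applied to its components for $Q\in\mathbf N$, gives condition 4. Theorem 2.2 now proves (ii).

(III) *Lower bound under (3.2).* Let $D_i$ be the convex hull of $\mathcal Z_i$. For $y\in C_i$, the function $G^*(y,\cdot)$ is infinite off $D_i$. On $D_i$ it is continuous and bounded by $\log(1/c)$. Let $h(y)$ have the components
$$1_{C_i}(y),\qquad1_{C_i}(y)G^*(y,\cdot)\in C(D_i),\qquad1_\Sigma(y)\nabla G(y,0).$$
Fix a path $w$ which averages $h$ and for which Lemma 3.9 holds for the projection of $w$ on the normal of each hyperplane. Almost every $w$ has these properties.

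Let $I_w(f)<\infty$. By Lemma 3.9, for a.e. $t$ the point $f(t)+w(t)$ lies in some $C_{i(t)}$, and then $f'(t)\in D_{i(t)}$. Given $\varepsilon>0$, choose step functions $v_i$, with values in the relative interior of $D_i$, such that
$$\int_T|v_{i(t)}(t)-f'(t)|\,dt\le\varepsilon.$$
Put $v(t,y)=v_i(t)$ on $C_i$ and $v(t,y)=\nabla G(y,0)$ on $\Sigma$. Put $\ell(t,y)=G^*(y,v(t,y))$. Both are linear functions of $h(y)$, with norms bounded independently of $t$ and $\varepsilon$.

For $y\in C_i$, the equation $\nabla G(y,\alpha)=v_i(t)$ has a unique solution $\alpha(t,y)$ parallel to the affine hull of $D_i$. It depends continuously on the vector of masses of $\mu(y,\cdot)$, which ranges in a compact set. Setting $\alpha=0$ on $\Sigma$, we obtain a bounded Borel function. Put $\alpha_k=\alpha((k-1)/n,X_{n,k-1})$ and
$$L_n=\sum_{k=1}^n[\langle\alpha_k,F_k(X_{n,k-1})\rangle-G(X_{n,k-1},\alpha_k)],\qquad d\mathbf Q_n=e^{L_n}d\mathbf P.$$
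Since $|L_n|\le Cn$, (3.5) remains true under $\mathbf Q_n$. Under $\mathbf Q_n$, the conditional mean of $F_k(X_{n,k-1})$ is $v((k-1)/n,X_{n,k-1})$. Doob's inequality and (3.5) show that, with $\mathbf Q_n$-probability tending to 1, the path $g=Y_n$ satisfies
$$\sup_t\Big|g(t)-x-\int_0^tv(r,g+w)\,dr\Big|\le\varepsilon,\qquad n^{-1}L_n\le\int_T\ell(r,g+w)\,dr+\varepsilon.\tag{3.6}$$

Let $g\in K$ satisfy the first inequality, and put $e(t)=\sup_{r\le t}|g(r)-f(r)|$. We have $v(r,g+w)=v(r,f+w)$ unless $f(r)+w(r)$ is within $e(r)$ of $\Sigma$. By Lemma 3.9 there is $\delta>0$, independent of $\varepsilon$ and $g$, such that for $0\le t-s\le\delta$,
$$e(t)\le e(s)+3\varepsilon+\tfrac12e(t).$$
Hence $e(1)\le C\varepsilon$, with $C$ independent of $\varepsilon$.

By (3.4), $\int\ell(r,g+w)\,dr-\int\ell(r,f+w)\,dr\to0$ as $\varepsilon\to0$, uniformly in such $g$. By bounded convergence in measure, $\int\ell(r,f+w)\,dr\to I_w(f)$. So, given an open set $O\ni f$ and $\eta>0$, we can choose $\varepsilon$ such that (3.6) implies $Y_n\in O$ and $L_n\le n(I_w(f)+\eta)$. Then
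$$\mathbf P\{Y_n\in O\}\ge(1-o(1))\,e^{-n(I_w(f)+\eta)},$$
which proves (iii). □

PROOF OF THEOREM 3.2. Choose $\rho$ with $(d+3)/2<\rho<1/(2H)$. By Theorem 1.4 of [4] there is $\gamma\in(1/2,1)$ such that almost every $w$ satisfies, for all $s<t$ and $\zeta\in\mathbf R^d$,
$$\Big|\int_s^te^{i\langle\zeta,w(r)\rangle}dr\Big|\le C(t-s)^\gamma(1+|\zeta|)^{-\rho}.$$
Fix such a path. Its occupation measures have $L^2$ densities. For bounded Borel $u$ of bounded support, Fourier inversion and the Cauchy–Schwarz inequality give
$$\Big\|\int_s^tu(\cdot+w(r))\,dr\Big\|_{C^{3/2}}\le C(t-s)^\gamma\|u\|_{L^2}.\tag{3.7}$$
Apply this to $Q^{-1}G(\cdot,Qq)$, to $\nabla G(\cdot,Qq)$ and to their increments in $q$, all restricted to a large ball. This gives conditions 3 and 4.

It remains to show that $w$ averages each $h_r$, since (I) above then gives conditions 1 and 2. By (3.7) and the argument leading to (3.3),
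$$\sup_{f\in V_M}\int_Tu(f+w)\,dt\le C\|u\|_{L^2}\tag{3.8}$$
for nonnegative $u\in C_c^\infty$. By monotone convergence, (3.8) holds for all nonnegative lower semicontinuous $u$.

Let $u_\varepsilon(y)$ be the oscillation of $h_r$ on $B(y,\varepsilon)$, multiplied by the indicator of a large open ball. This function is bounded and lower semicontinuous. Since $h_r$ is a.e. continuous, $\|u_\varepsilon\|_{L^2}\to0$ as $\varepsilon\to0$. For fixed $\varepsilon$, the integral in (3.4) and the quantity $\Delta_n(h_r)$ are eventually bounded by the left side of (3.8) with $u=u_\varepsilon$, for a suitable $M$. So (3.4) and (3.5) hold. □

PROOF OF PROPOSITION 3.3. Write $y=(y^0,y^1)\in\mathbf R^m\times\mathbf R^m$, reading superscripts modulo 2. Since $mH>1$, the range $W^0(T)$ is Lebesgue null. So there is a dense sequence $a_i\ne0$ with $\mathbb P\{a_i\in W^0(T)\}=0$. Choose $r_i\in(0,|a_i|)$ such that $W^0$ meets $\bar B(a_i,r_i)$ with probability at most $2^{-i}$. Put $O=\bigcup_iB(a_i,r_i)$. Almost surely $W^0$ and $W^1$ meet only finitely many of the closed balls, and hence avoid $O$ on some interval $[0,t_0]$ with $t_0>0$.

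Since $O$ is open and dense, we can choose measurably $e_k\in\mathbf R^m$ with $0<|e_k|\le2^{-k}$ and $e_k+W^k(2^{-k})\in O$. By the Borel–Cantelli lemma there are nonrandom, strictly decreasing $s_k\in(0,2^{-k})$ such that almost surely, for all $k$ from some $k_0\ge2$ on,
$$e_k+W^k\in O\qquad\text{on }T_k=[2^{-k},2^{-k}+s_k].$$
Let $\psi\ge0$ be continuous and nondecreasing, with $\psi(\infty)=\infty$ and $\psi(1+1/s_k)\le k$. Let $Z^0,Z^1$ be independent, with density proportional to $\exp(-|z|\psi(|z|))$ on $\mathbf R^m$. They have all exponential moments, and their Cramér transform $\ell$ vanishes at 0. Restricting the Laplace integral to a half of the ball $B(v,1)$ shows that
$$\ell(v)\le(|v|+1)\psi(|v|+1)+C.$$
Let $\mu(y,\cdot)$ be the law of $(1_O(y^1)Z^0,\,1_O(y^0)Z^1)$. Then $\sup_yG(y,\alpha)<\infty$ for all $\alpha$, and $Y_n=0$ on $[0,t_0]$ for every $n$.

Define a continuous path $f$ with $f(0)=0$ as follows. On $T_k$, $k\ge k_0$, the component $f^k$ equals $e_k$, while $f^{k+1}$ moves linearly from $e_{k+1}$ to $e_{k-1}$. On each remaining interval $f$ is constant. Then $f$ is absolutely continuous, and its speed on $T_k$ is at most $2^{2-k}/s_k$. Therefore
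$$I_w(f)\le\sum_k[(2^{2-k}+s_k)k+Cs_k]<\infty.$$
But $f$ does not vanish identically on $[0,t_0]$. So some neighborhood of $f$ has probability zero for every $n$. □
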